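\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{On polynomials in arcs in the skein algebra of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a surface with one marked point, we show that every simple multicurve with at least three arcs is a polynomial in arcs in the quantum skein algebra. It follows that the quantum cluster algebra equals its upper cluster algebra for all unpunctured surfaces. For closed surfaces of positive genus, the cluster algebra contains every product of three cluster variables with any number of loops, and we determine it completely for punctured tori.
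\end{abstract}

\maketitle

\section{Introduction}

The cluster algebra $\cala$ of a marked surface \cite{FZ,FST} is generated by the arcs of the surface. Loops also define Laurent polynomials in every cluster, so they belong to the upper cluster algebra $\calu$ of \cite{BFZ}. Arcs and loops together generate the skein algebra, which has two standard bases, the bangles and the bracelets \cite{FG,MSW,Th}. This paper is about deciding which of these basis elements can be written in terms of arcs alone.

\subsection{Bases}
For unpunctured surfaces with at least two marked points, bangles and bracelets were shown to be bases of $\cala$ in \cite{MSW}. Canakci, Lee and Schiffler \cite{CLS} settled the case of one marked point by writing each loop as a polynomial in the arcs and the \emph{inverse} of the boundary segment.

Our main result, Theorem \ref{main}, needs no inverse and holds in the quantum skein algebra. It says that a simple multicurve with $k\ge3$ arcs is a homogeneous polynomial of degree $k$ in arcs. The bound $3$ depends neither on the genus nor on the loops. As in \cite{MSW,CLS}, we find loops among the smoothings of a product of two arcs. The new step is to construct two arcs that produce all the loops of a multicurve at once.

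\subsection{Upper cluster algebras}
The following results are known.
\begin{enumerate}
\item For unpunctured surfaces with at least two marked points, the quantum algebras $\cala_q$ and $\calu_q$ coincide \cite{Mu}. For one marked point, \cite{CLS} gives $\cala=\calu$ in the commutative case.
\item Bangles and bracelets are bases of $\cala$ for punctured surfaces with boundary and for punctured spheres \cite{BKK}; see also \cite{GLW,MQ}.
\item For closed surfaces of positive genus, $\cala\ne\calu$ \cite{Lad,MW}. If there are at least two punctures, then $\calu$ is the tagged skein algebra, over $\mathbb C$ \cite{Li}.
\end{enumerate}
In Theorem \ref{quantum} we prove that $\cala_q=\calu_q$ for one marked point. This is the case left open in \cite{Mu}, so the equality holds for all unpunctured surfaces.

\subsection{Closed surfaces}
In case (3), no description of $\cala$ itself seems to be known. Since Theorem \ref{main} does not invert the boundary segment, it survives when the surface is closed up. For one puncture, we show that $\cala$ contains every bangle with at least three arcs (Theorem \ref{one}). For several punctures, $\cala$ contains the cube of the ideal of the skein algebra generated by the cluster variables (Theorem \ref{many}). In genus one, three can be replaced by two. In particular, we obtain a basis of the Markov cluster algebra.

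Theorem \ref{main} is false for $k\le 1$. We expect it to hold for $k=2$, but we have not been able to prove this. For a once-punctured closed surface of genus at least two, we therefore determine $\cala$ in every degree except degree two. Throughout, the boundary segment is the only frozen variable, and closed surfaces have trivial coefficients.

\section{Main Result}

Let $\Sigma$ be a compact connected oriented surface of genus $g\ge1$ with one boundary component and one marked point $p\in\partial\Sigma$. Let $B$ be the boundary arc. Arcs and loops are simple unless we say otherwise.

Let $R=\ZZ[q^{\pm1/2}]$, and let $\cals$ be the skein algebra of $\Sigma$ over $R$ defined in \cite{Mu}. It is spanned by framed links in $\Sigma\times[0,1]$ whose arcs end over $p$, and the product is superposition. We use the following facts from \cite[Sections 3 and 4]{Mu}.
\begin{itemize}
\item[-] A crossing is the sum of its two smoothings, with coefficients $q$ and $q^{-1}$. A contractible loop is $-q^2-q^{-2}$, and a contractible arc is $0$.
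\item[-] Changing the order of the heights of the ends at $p$ multiplies a diagram by a power of $q^{1/2}$.
\item[-] The simple multicurves, or \emph{bangles}, form a basis of $\cals$. Each is the product of its components, up to a power of $q^{1/2}$.
\end{itemize}
The number of arcs defines a grading $\cals=\bigoplus_{k\ge0}\cals_k$. Let $V\subset\cals_1$ be the $R$-span of the arcs, including $B$.

\begin{thm}\label{main}
For every $k\ge3$, we have $\cals_k=V^k$.
\end{thm}

The proof rests on two lemmas. The first exchanges one side of a triangle for the other two.

\begin{lem}\label{triangle}
Let $\alpha$ be an arc, and let $\rho$ be an embedded path from $p$ to an interior point of $\alpha$, otherwise disjoint from $\alpha$. Let $\delta,\delta'$ be the arcs that follow $\rho$ and then one of the halves of $\alpha$. Let $y$ be a link with a chosen end at $p$. Then
\[\alpha\,y\in R\,\delta\,y_1+R\,\delta'\,y_2,\]
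where each $y_i$ is obtained by prolonging the chosen end of $y$ along $\rho$ and then along a half of $\alpha$.
\end{lem}

Let $F$ be a compact connected oriented surface of genus $s\ge0$ with one boundary component. A \emph{cut system} is a set $Z$ of $s$ disjoint loops in $F$ with connected complement. A tangle diagram in $F$ is \emph{admissible} if it has four endpoints on $\partial F$ and meets each curve of $Z$ transversally in exactly one point.

\begin{lem}\label{key}
Every admissible diagram is an $R$-linear combination of diagrams that consist of two simple arcs, one passing over the other at all crossings.
\end{lem}

Lemma \ref{triangle} is proved in Section \ref{sect triangle}, and Lemma \ref{key} in Section \ref{sect key}.

\begin{proof}[Proof of Theorem \ref{main}]
A bangle is the product of its components, so it suffices to treat a bangle $C$ with three arcs $\alpha_1,\alpha_2,\alpha_3$. If the ends of two of these arcs alternate at $p$, call them $\alpha_1,\alpha_2$ and let $F$ be $\Sigma$ cut along them. This surface has genus $g-1$ and one boundary component. Otherwise let $F=\Sigma$.

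In both cases, a regular neighborhood $N$ in $F$ of $\partial F$ and the three arcs is planar. Take the loops of $C$ and the inner boundary curves of $N$, and add disjoint loops outside $N$ until $F$ is cut into planar pieces. The loops that correspond to the edges outside a spanning tree of the dual graph form a cut system $Z$ of $F$. We push it off $C$.

We claim that $C$ is a linear combination of products $\delta\,y$, where $\delta$ is an arc and $y$ is admissible in $F$. Here we spread the four ends of $y$ apart along $\partial F$. By Lemma \ref{key} we then have $y\in V^2$, which proves the theorem. Write $C=\alpha_1y_0$ up to a unit, where $y_0$ consists of the other components.

Suppose first that $F\neq\Sigma$. Then $y_0$ can be drawn in $F$, and $\alpha_1$ is a side of $F$. Choose a path $\rho$ in $F$ that starts at the corner containing an end of $y_0$, crosses each curve of $Z$ once, and ends on $\alpha_1$. Lemma \ref{triangle} gives the claim.

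Suppose next that $F=\Sigma$ and that $\alpha_1$ is nonseparating. Then $\alpha_1$ cuts the planar surface $\Sigma\setminus Z$ into two pieces, each having $p$ and $\alpha_1$ on its boundary. Consider the graph with these two pieces as vertices and the curves of $Z$ as edges. It is connected and has only two vertices, so it has an Euler trail. Following this trail gives an embedded path $\rho$ from $p$ to $\alpha_1$ that crosses each curve of $Z$ once and otherwise avoids $\alpha_1$. Again Lemma \ref{triangle} gives the claim. This argument applies to any link $y_0$ that has two arcs and is disjoint from $Z$.

Finally, suppose that $F=\Sigma$ and that $\alpha_1$ is separating or equal to $B$. The subsurface enclosed by $\alpha_1$ has positive genus, so it contains a curve $\zeta$ of $Z$. Choose $\rho$ in this subsurface, disjoint from $Z$, so that it separates one of the two sides of $\zeta$ from all the other holes of $\Sigma\setminus Z$. Then $\delta$ and $\delta'$ are homologous to $\pm\zeta$, hence nonseparating. Lemma \ref{triangle} reduces the claim to the previous case.
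\end{proof}

The quantum cluster algebra $\cala_q$ of $\Sigma$ is generated by the arcs and $B^{-1}$. The upper cluster algebra $\calu_q$ is the intersection of the quantum tori of all triangulations, and $\cala_q\subset\cals[B^{-1}]\subset\calu_q$ by \cite[Section 7]{Mu}.

\begin{thm}\label{quantum}
We have $\cala_q=\cals[B^{-1}]=\calu_q$. The quantum bangles and the quantum bracelets, with integer powers of $B$ allowed, are bases of $\cala_q$.
\end{thm}

\begin{proof}
For every loop $\zeta$, Theorem \ref{main} gives $B^3\zeta\in V^3$. Hence $\zeta\in\cala_q$, and $\cala_q=\cals[B^{-1}]$. The bangles are a basis of this algebra \cite[Section 5]{Mu}. The bracelets are obtained from them by replacing powers of loops with Chebyshev polynomials, which is a unitriangular change of basis.

For the second equality we adapt the freezing argument of \cite[Section 8]{Mu}; compare also \cite{MQ}. Let $X$ be a set of compatible arcs containing $B$, and let $x\in\calu_q$. We show by downward induction on $|X|$ that $xM\in\cals$ for some monomial $M$ in $X$. The case $X=\{B\}$ is the assertion.

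Suppose that $X$ cuts $\Sigma$ into triangles and quadrilaterals. Complete $X$ to a triangulation and freeze $X$. The resulting seed has no arrows between mutable vertices. An acyclic quantum cluster algebra equals its upper cluster algebra \cite[Section 8]{Mu}. Thus $x$ is a polynomial in arcs compatible with $X$ and inverses of arcs of $X$. Compatible arcs commute up to powers of $q$, so $M$ exists.

Otherwise some piece is a polygon with at least five sides, or is not a disc. This piece contains a path $\rho$ ending on some $\alpha\in X$ such that $\delta,\delta'\notin X$. In the first case we make $\delta,\delta'$ diagonals, and in the second we take $\rho$ nonseparating. By induction there are a monomial $M$ in $X$ and an integer $n$ such that $z=xM$ satisfies $z\delta^n,z\delta'^n\in\cals$. Hence $zw\in\cals$ for all monomials $w$ of degree $2n$ in $\delta,\delta'$.

By Lemma \ref{triangle}, $\alpha B\in\delta\cals+\delta'\cals$. Moreover, $\alpha B$ commutes with $\delta$ and $\delta'$ up to powers of $q$. So if $zw\in\cals$ for all $w$ of degree $k\geq1$, then $(z\alpha B)w\in\cals$ for all $w$ of degree $k-1$. It follows that $xM(\alpha B)^{2n}\in\cals$.
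\end{proof}

\section{Proof of Lemma \ref{triangle}}\label{sect triangle}

Up to a unit, we may assume that the chosen end is the highest end of $y$. We move it by an isotopy in the layer between $\alpha$ and the rest of $y$. After the isotopy it leaves $p$ along $\rho$, passes under $\alpha$, turns round, and returns beside $\rho$ at a slightly lower height before continuing as it did originally.

Smooth its first crossing with $\alpha$. In each smoothing, the outgoing copy of $\rho$ is joined to one half of $\alpha$ and forms $\delta$ or $\delta'$. This arc passes over everything that it crosses. After reordering the ends at $p$, it is therefore a left factor. The other half of $\alpha$ is joined to the returning copy of $\rho$, so the remaining factor is $y_1$ or $y_2$, possibly with a curl. Removing a curl multiplies by a unit. \qed

\section{Proof of Lemma \ref{key}}\label{sect key}

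After smoothing all crossings, it suffices to consider an admissible diagram $C$ without crossings. It consists of two arcs $\alpha,\beta$ and a number $m(C)$ of loops.

Let $P$ be $F$ cut along $Z$. It is a disc with outer boundary $\partial F$ and $2s$ holes. A loop of $C$ is \emph{planar} if it is disjoint from $Z$, and \emph{transverse} otherwise. The components of $C$ in $P$ that are not closed are called \emph{strands}. Exactly one strand ends on each hole. Let $d(h)$ be the number of planar loops enclosing the hole $h$, and put
\[\ell(C)=\sum_h d(h).\]

We use induction on the pair $(\ell(C),m(C))$, ordered lexicographically. There is nothing to prove if $m(C)=0$, and contractible loops can be removed. So we assume that $m(C)\ge1$ and that every planar loop encloses a hole. Every planar loop then encloses a strand joining two holes.

A \emph{band} is a thin rectangle in $P$ that meets $C$ exactly in its two short sides, which we call its \emph{ends}. Given a family of disjoint bands, let $D$ be the diagram obtained from $C$ by replacing the ends of each band with its diagonals. For a subset $S$ of the bands, let $C_S$ be obtained from $C$ by replacing the ends of each band in $S$ with its long sides. Each $C_S$ is admissible, and $C_\emptyset=C$. For any choice of overcrossings in $D$, there are integers $e(S)$ such that
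\begin{equation}\label{states}
D=\sum_S q^{e(S)}C_S.
\end{equation}
We shall choose the bands so that $D$ consists of two simple arcs and, with one exception, $C_S$ is smaller than $C$ for $S\ne\emptyset$.

\subsection{The bands}
Choose a strand $a$ of $\alpha$ and a strand $b$ of $\beta$, each with an endpoint on $\partial F$. The \emph{walls} are the planar loops, together with those of $a,b$ that have both endpoints on $\partial F$. The walls cut $P$ into \emph{chambers}. The \emph{central} chamber is the one that contains or borders both $a$ and $b$. Seen from the central chamber, every other chamber lies directly behind one wall, its \emph{parent}.

Choose one strand on each transverse loop. The \emph{objects} of a chamber are the chosen strands in it and the planar loops bordering it, other than its parent. Thus every loop of $C$ gives exactly one object. If a chamber behind a planar loop has no object, we pick one of its strands and call it an \emph{extra} object.

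In the central chamber, and in each chamber that has objects, we draw an embedded path called the \emph{route}. The central route runs from $a$ to $b$. Every other route begins and ends on the parent. A route visits each object of its chamber once and avoids all other strands. It crosses a strand transversally, while on a planar loop it arrives at one point and leaves from another. Routes exist, with the objects in any order, because the strands that are not walls do not disconnect a chamber.

The bands are the pieces into which the objects cut the routes. Where a route crosses a strand, we move the two band ends slightly apart along the strand. The route, the objects and the strands cut a chamber into two regions, its \emph{sides}. A chamber without a route has one side. We arrange the following conditions, and the same ones with $b$ in place of $a$.

\begin{enumerate}
\item[(R1)] On each planar loop, the two band ends inside alternate with the two band ends outside. If there is a route behind $a$, then the end of the central route on $a$ lies between the two ends of that route.
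\item[(R2)] Suppose that there is a route behind $a$, and let $Y$ be its side that does not meet $\partial F$. If none of its objects is a strand, then $Y$ contains no hole. Otherwise its last object is a strand, and the last band is attached to this strand nearer to the hole in $Y$ than the preceding band.
\end{enumerate}
The routes through extra objects will be specified further in the next subsection.

\subsection{The diagram $D$ consists of two simple arcs}
The band ends cut $C$ into \emph{segments}. We color the segments red and blue so that
\begin{enumerate}
\item[(i)] the two segments at a band end have different colors, and
\item[(ii)] each diagonal of a band joins segments of the same color.
\end{enumerate}
Then every crossing of $D$ involves both colors, and it remains to make each color a single arc.

At first we ignore the extra objects, and treat a route through one of them as a single band passing over it. Walk along a route and record the color on the left. By (i) and (ii), this color changes across each band. It also changes across each object. For a planar loop this follows from (R1). For a strand, the two band ends lie on opposite sides, and the short segment between them is on the left at exactly one of them.

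A route with $r$ objects has $r+1$ bands, so the color changes an odd number of times along it. By (R1), this is exactly what (i) requires on its parent. Hence we can color the central route and then extend the coloring chamber by chamber.

We claim that each color runs along each route from one end to the other. At a chosen strand, one color takes the short segment and the other goes round the transverse loop. At a planar loop, each color follows one segment to an end of the route behind the loop. It traverses that route, by induction from the innermost chambers, and follows a second segment to the exit. This proves the claim. Similarly, each color runs from an endpoint of $\alpha$ to the central route, through the route behind $a$ if there is one, and likewise for $\beta$. Thus each color is a single arc.

Now we take the extra objects into account, one at a time. Let $t$ be one of them, and say that it is red. Replace the band passing over $t$ with two bands ending on $t$, and color the short segment between their ends blue. Of the two ways of moving these ends apart, exactly one satisfies (ii). No other color has to be changed, since one change of color along the route has been replaced by three.

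The blue arc simply passes through the short segment. The red arc is cut in two places, on $t$ and on the route, and each loose end on the route is joined to a half of $t$. There are two ways of making such a joining. One splits off a closed curve, and the other gives a single arc.

Both ways are available. Indeed, apply to the route a half twist in a small disc around $t$ and its two holes. The route then crosses $t$ in the opposite direction. Condition (ii) still joins the incoming red end to the half of $t$ on the same hand of the route, and this is now the other half. We choose the direction that gives a single arc.

When all extra objects have been treated, $D$ consists of a simple red arc and a simple blue arc. We let red pass over blue.

\subsection{The diagrams $C_S$ are smaller}
Fix $S\ne\emptyset$. We begin with the following observation.

\smallskip
$(*)$ \emph{Let $x$ be a point in a side of a chamber, enclosed by $d$ planar loops of $C$. Then some path in $P$ from $\partial F$ to $x$ meets the planar loops of $C_S$ at most $d$ times. The only possible exception is that $x$ lies in a side $Y$ as in \textup{(R2)}, no object of that chamber is a strand, and the first band of its route is in $S$.}
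\smallskip

To see this, note that both sides of the central chamber meet $\partial F$. So does the side other than $Y$ of the chamber behind $a$ or $b$. A planar loop borders both sides of the chamber outside it. By (R1), from either of these sides we can reach either side of the chamber behind the loop by crossing the loop once. So if $x$ is not in a side $Y$, there is a path that avoids all bands and crosses $C$ only in the $d$ loops enclosing $x$.

Now let $x$ lie in the side $Y$ behind $a$, say. If the first band of the route is not in $S$, we enter $Y$ across that band. If some object is a strand, we enter $Y$ from the central chamber, across the segment of $a$ between the central route and the last band. This segment is not on a planar loop of $C_S$. Indeed, if the last band is not in $S$, the segment continues along $a$ to $\partial F$. If the last band is in $S$, the segment continues along that band and the last object to a hole, by (R2). This proves $(*)$.

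By (R2), the exception does not affect the holes. Hence each hole $h$ is enclosed by at most $d(h)$ planar loops of $C_S$, and
\[\ell(C_S)\le\ell(C).\]

Call a band \emph{descending} if it joins a wall $W$ to an object $O$ of the chamber behind $W$, and at least one of $W,O$ is a planar loop.

\smallskip
\emph{Case 1: $S$ contains a descending band.} Choose one, with $W=a$ or $W=b$ if possible. Let $x$ be a point just outside $W$, opposite the end of this band. By our choice, $(*)$ applies to $x$. From $x$ we pass between the long sides of the band to the far side of $O$, without meeting $C_S$.

If $O$ is a planar loop, we are now in a side of the chamber behind $O$. This chamber has an object, so the side contains a hole or borders a planar loop inside $O$. We continue as above to a hole $h$. If $O$ is a strand, then $W$ is a planar loop, and we continue along $O$, away from its other band, to a hole $h$.

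In both cases we have avoided crossing one of the planar loops of $C$ that enclose $h$. So fewer than $d(h)$ planar loops of $C_S$ enclose $h$, and $\ell(C_S)<\ell(C)$.

\smallskip
\emph{Case 2: $S$ contains no descending band.} Then no band of $S$ ends on an extra object. Consider the graph with the components of $C$ as vertices and with $S$ as set of edges. Its only possible cycles are the entire routes behind $a$ and $b$, and such a cycle begins and ends with a strand. We pass from $C$ to $C_S$ one band at a time, starting with these cycles.

In a cycle with $r$ objects, the first $r$ bands each absorb a loop into an arc. The last band creates at most one loop. If $r=1$ it creates none: the route crosses its only object, so the last band joins the left side of the oriented arc to its right side. Thus each cycle lowers $m$.

Each remaining band joins two different components. It lowers $m$ unless both are arcs, and this happens at most once. Therefore $m(C_S)<m(C)$, unless $S$ consists of a single band from $a$ to $b$.

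\smallskip
If the central chamber has an object, there is no band from $a$ to $b$. Then (\ref{states}) and the induction hypothesis prove the lemma for $C$.

Suppose that the central chamber has no object, and let $C'=C_S$, where $S$ consists of the band from $a$ to $b$. Then $\ell(C')\le\ell(C)$ and $m(C')=m(C)$. By (\ref{states}) and induction, it suffices to prove the lemma for $C'$. Since $m(C)\geq 1$, there is an object in the chamber behind $a$, say. For $C'$, choose as $a,b$ the two strands containing the halves of the old $a$. The chamber behind the old $a$ is now part of the central chamber, which therefore has an object. So $C'$ is covered by the previous paragraph or by the induction hypothesis. \qed

\section{Closed surfaces}

Let $\overline\Sigma$ be a closed surface of genus $g\ge1$ with $n\ge1$ punctures, and let $\cala$ be its cluster algebra over $\ZZ$. We work in the commutative curve algebra $\calc$ of Roger and Yang \cite{RY}; see \cite[Section 2]{MW}. It is generated by arcs, loops and an invertible element $v_r$ for each puncture $r$. The skein relations hold in $\calc$ with $q^{1/2}=1$, and a loop round a puncture equals $2$. Moreover, if $c'$ is obtained by pushing a curve $c$ across $r$, then
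\begin{equation}\label{push}
c+c'=v_r\,c^*,
\end{equation}
where $c^*$ is obtained by pulling $c$ onto $r$ and cutting it there.

By \cite[Compatibility Lemma]{MW}, $\cala$ embeds in $\calc$, and a notch at $r$ corresponds to a factor $v_r$. Let $\calt\subset\calc$ be the subalgebra generated by $\cala$ and the loops.

Fix a puncture $p$. We regard $\Sigma$ as the complement in $\overline\Sigma$ of an open disc that has $p$ on its boundary and contains all other punctures. From now on we set $q^{1/2}=1$. The inclusion induces a ring homomorphism $\cals\to\calc$.

\begin{lem}\label{torus}
If $g=1$, then $\cals_2=V^2+B\cals_1$.
\end{lem}

\begin{proof}
Consider a bangle with at least one loop and with two arcs $\alpha,\beta$, both different from $B$. The loop round the boundary crosses $\alpha$, so the bangle is $\alpha\beta\zeta^k$ with $\zeta$ nonseparating. Either $\alpha=\beta$, or $\alpha,\beta,B$ bound a triangle. In both cases $\zeta$ is the core of an annulus in the complement of $\alpha\cup\beta$, with $\alpha$ on one side and $\beta$ on the other.

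A path across this annulus determines a quadrilateral with opposite sides $\alpha$ and $\beta$. The Ptolemy relation gives $\alpha\beta=\delta_1\delta_2-\delta_3\delta_4$, where each arc $\delta_i$ crosses $\zeta$ once. The product of $\zeta$ with such an arc is a sum of two such arcs. Hence $\zeta^k\delta_i\in V$, and $\alpha\beta\zeta^k\in V^2$.
\end{proof}

\subsection{One puncture}
If $n=1$, the cluster variables are the plain arcs. The bangles form a basis of $\calt$; see \cite[Section 12]{FG} and \cite{MQ}. The number of arcs defines a grading $\calt=\bigoplus_k\calt_k$, and $\cala$ is a graded subalgebra.

\begin{thm}\label{one}
Let $n=1$. Then $\cala_k=\calt_k$ for all $k\ge3$. A bangle with at most one arc lies in $\cala$ if and only if it has no loops.

If $g=1$, then also $\cala_2=\calt_2$. In this case, a basis of $\cala$ is given by the cluster monomials together with the elements $\alpha^j\zeta_\alpha^k$ for $j\ge2$ and $k\ge1$. Here $\alpha$ is an arc and $\zeta_\alpha$ is the nonseparating loop disjoint from $\alpha$.
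\end{thm}

\begin{proof}
The map $\cals_k\to\calt_k$ is surjective. It sends $V$ into $\cala_1$, and it sends $B$ to $0$. So Theorem \ref{main} gives the case $k\ge3$, and Lemma \ref{torus} gives the case $k=2$ for the torus. We have $\cala_0=\ZZ$, and $\cala_1$ is spanned by the arcs. The remaining statements follow from the linear independence of the bangles.
\end{proof}

\subsection{Several punctures}
If $n\ge2$, the cluster variables are the tagged arcs, and $\calt\otimes\mathbb C$ is the upper cluster algebra \cite{Li}. Let $J$ be the ideal of $\calt$ generated by all cluster variables. Let $J_0\subset J$ be the ideal generated by the tagged arcs with two different endpoints. We shall move curves across punctures, a device also used in \cite{MW,Li}.

\begin{thm}\label{many}
Let $n\ge2$. Then $J_0+J^3\subset\cala$. If $g=1$, then $J^2\subset\cala$, so that $\cala$ is the sum of $\ZZ$, the span of the cluster variables, and $J^2$.
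\end{thm}

\begin{proof}
If $\gamma$ is any arc with both ends at a puncture $r$, then $\gamma$ and $v_r^2\gamma$ lie in $\cala$. This is clear unless $\gamma$ bounds a monogon with one puncture $r'$. In that case $\gamma=v_{r'}\epsilon^2$ for an arc $\epsilon$ from $r$ to $r'$, and both elements are products of two tagged arcs.

\smallskip
\emph{Step 1: $J_0\subset\cala$.} Let $N\subset\cala$ be the $\cala$-span of the tagged arcs with different endpoints. It suffices to show that $\zeta x\in N$ for each such tagged arc $x$ and each loop $\zeta$, since then $N=J_0$.

Let $r$ be an endpoint of $x$, and push $\zeta$ across $r$. By (\ref{push}), $\zeta+\zeta'=v_r\gamma$ for an arc $\gamma$ based at $r$. The element $v_r\gamma x$ lies in $N$. Indeed, it is $\gamma\cdot(v_rx)$ if $x$ is plain at $r$, and it is $(v_r^2\gamma)\cdot(v_r^{-1}x)$ if $x$ is notched at $r$. So we may replace $\zeta$ by $\zeta'$.

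Pushing along the final piece of $x$ removes one crossing of $\zeta$ with $x$. If there is no crossing, a push creates exactly one. Thus we may assume that $\zeta$ crosses $x$ once, and then $\zeta x$ is a sum of two tagged arcs with the same endpoints as $x$.

\smallskip
\emph{Step 2.} Let $\beta$ and $\gamma$ be arcs based at different punctures $p$ and $r$. We claim that
\begin{equation}\label{mixed}
v_p^i\,v_r^j\,\beta\gamma\in J_0\qquad(0\le i,j\le2).
\end{equation}
After a finger move we may assume that $\beta$ and $\gamma$ cross. Smoothing one crossing writes $\beta\gamma$ as a sum of two products, each of two curves from $p$ to $r$. We distribute the factors $v_p,v_r$ over these two curves as notches. Smoothing their self-crossings shows that each of them lies in $J_0$.

\smallskip
\emph{Step 3: $J^3\subset\cala$.} It suffices to consider $x_1x_2x_3\,\mu$, where the $x_i$ are cluster variables and $\mu$ is a product of loops. By Steps 1 and 2, we may assume that all ends of the $x_i$ are at one puncture $p$. Thus $x_i=v_p^{2e_i}\gamma_i$ with $e_i\in\{0,1\}$.

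Each $\gamma_i$ and each loop can be moved into $\Sigma$ by isotopies and by pushes across punctures $r\ne p$. Modulo $J_0$, such a push only changes the sign of the product. For $\gamma_i$ this follows from (\ref{push}), since $\gamma_i^*$ is a product of two arcs from $p$ to $r$. For a loop it follows from (\ref{push}) and (\ref{mixed}).

Hence $x_1x_2x_3\,\mu$ is congruent modulo $J_0$ to $v_p^{2e}$ times the image of an element of $\cals_3$, where $0\le e\le3$. By Theorem \ref{main}, this is a linear combination of products $v_p^{2e}\gamma_1'\gamma_2'\gamma_3'$ of arcs based at $p$. Each such product lies in $\cala$.

\smallskip
\emph{Step 4: the torus.} We repeat Step 3 with two cluster variables, using Lemma \ref{torus} in place of Theorem \ref{main}. Pushing $B$ across all punctures other than $p$ makes it contractible, so $B$ and $v_p^2B$ lie in $J_0$. The terms coming from $B\cals_1$ therefore lie in $J_0$, and $J^2\subset\cala$. The last assertion follows because every product of two or more cluster variables lies in $J^2$.
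\end{proof}

\begin{thebibliography}{MSW}

\bibitem[BKK]{BKK} E. Banaian, W. Kang and E. Kelley, Skein relations for punctured surfaces, arXiv:2409.04957.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, \emph{Duke Math. J.} 126 (2005), 1--52.

\bibitem[CLS]{CLS} I. Canakci, K. Lee and R. Schiffler, On cluster algebras from unpunctured surfaces with one marked point, \emph{Proc. Amer. Math. Soc. Ser. B} 2 (2015), 35--49.

\bibitem[FG]{FG} V. Fock and A. Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 103 (2006), 1--211.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, Cluster algebras and triangulated surfaces. Part I: Cluster complexes, \emph{Acta Math.} 201 (2008), 83--146.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, \emph{J. Amer. Math. Soc.} 15 (2002), 497--529.

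\bibitem[GLW]{GLW} C. Geiss, D. Labardini-Fragoso and J. Wilson, Bangle functions are the generic basis for cluster algebras from punctured surfaces with boundary, arXiv:2310.03306.

\bibitem[Lad]{Lad} S. Ladkani, On cluster algebras from once punctured closed surfaces, arXiv:1310.4454.

\bibitem[Li]{Li} E. Li, Skein and cluster algebras of punctured surfaces, arXiv:2503.15037.

\bibitem[MQ]{MQ} T. Mandel and F. Qin, Bracelets bases are theta bases, arXiv:2301.11101.

\bibitem[MW]{MW} H.-B. Moon and H. Wong, Consequences of the compatibility of skein algebra and cluster algebra on surfaces, \emph{New York J. Math.} 30 (2024), 1648--1682.

\bibitem[Mu]{Mu} G. Muller, Skein and cluster algebras of marked surfaces, \emph{Quantum Topol.} 7 (2016), 435--503.

\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, Bases for cluster algebras from surfaces, \emph{Compos. Math.} 149 (2013), 217--263.

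\bibitem[RY]{RY} J. Roger and T. Yang, The skein algebra of arcs and links and the decorated Teichm\"uller space, \emph{J. Differential Geom.} 96 (2014), 95--140.

\bibitem[Th]{Th} D. Thurston, Positive basis for surface skein algebras, \emph{Proc. Natl. Acad. Sci. USA} 111 (2014), 9725--9732.

\end{thebibliography}

\end{document}
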